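\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MST}{\operatorname{MST}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dhat}{\smash{\widehat{d}}}

\title{Spanning Trees in Semi-Randomly Corrupted Metrics:\\ A Short Proof via Line Layouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each distance of an unknown $n$-point metric is handed, independently with probability $p$, to an adversary who may overwrite it. Anand, Gupta, Jayaram, Lee, and Vakilian recently proved that for $p<1/4$ the resulting table suffices to find a spanning tree whose expected true cost is $O(\log n)$ times the optimum. We give a short proof of their theorem. It consists of a union bound, a counting argument, and the triangle inequality along a three-edge path. The argument also yields the following:
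\begin{enumerate}
\setlength{\itemsep}{0pt}
\item The theorem holds for every constant $p<1/2$, which is the largest possible range, and it holds with high probability as well as in expectation.
\item The same proof recovers their $O(\log n)$-approximation for every constant $p<1$ when distances can only be decreased.
\item For constant $p<1/5$, two linear programs give an $O(\log n)$-approximation under arbitrary corruptions in time $n^{O(\log n)}$.
\end{enumerate}
\end{abstract}

\section{Introduction.}

We consider the minimum spanning tree (MST) problem in the \emph{semi-random corruption} model of Bateni, Dharangutte, Jayaram, and Wang~\cite{BDJW}. A metric $(X,d)$ on $n$ points is hidden from the algorithm. Every pair of points is marked independently with probability $p$, and an adversary who sees the metric and the marks rewrites the marked distances. The new values are unrestricted in the \emph{general} model, and may move in only one direction in the \emph{decrease-only} and \emph{increase-only} models. The algorithm reads the rewritten table, without the marks, and returns a spanning tree. It is an $\alpha$-approximation if the expected cost of this tree under $d$ is at most $\alpha$ times the cost $\MST(X)$ of a true minimum spanning tree.

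Bateni et al.\ proved an $\Omega(\log n)$ lower bound for the general model and conjectured a matching upper bound. The main theorem of Anand, Gupta, Jayaram, Lee, and Vakilian~\cite[Theorem~1.4]{AGJLV} establishes this upper bound for $p<1/4$. Their proof, the only one we know of, has two stages. First, a probabilistic charging argument repairs the optimal tree so that it avoids all corrupted pairs. Then a second charging argument bounds the true cost of the output by comparing it with the repaired tree. We show that the first stage can be dropped and the second shortened.

\subsection{Our Results.}

\textbf{General corruptions.} Our main purpose is to give a simple proof of the following statement, which contains the theorem of Anand et al.

\begin{theorem}[General corruption]\label{thm:general}
For every constant $0\le p<1/2$, there is a deterministic algorithm in the general model whose output has true cost $O_p(\log n)\cdot\MST(X)$, both in expectation and with probability $1-n^{-\Omega(\log n)}$.
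\end{theorem}

The range of $p$ cannot be enlarged, since for $p\ge1/2$ every algorithm loses a factor $\Omega(n)$~\cite[Theorem~1.5]{AGJLV}. The earlier high-probability guarantee was $O_p(\log^2 n)$. As in~\cite{AGJLV}, the algorithm is an exhaustive search, and it never queries a true distance.

\medskip\noindent
\textbf{Decrease-only.} The same lemmas give~\cite[Theorem~1.2]{AGJLV} in a few lines.

\begin{theorem}[Decrease-only corruption]\label{thm:decrease}
In the decrease-only model, the conclusion of Theorem~\ref{thm:general} holds for every constant $0\le p<1$.
\end{theorem}

\noindent
\textbf{Quasi-polynomial time.} Anand et al.\ also give an $n^{O(\log n)}$-time $O(\log^4 n)$-approximation for decrease-only corruptions with $p\le0.1$, and they ask for an efficient algorithm in the general model. A variant of our argument supplies one when $p$ is small.

\begin{theorem}[Efficient algorithm]\label{thm:efficient}
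For every constant $0\le p<1/5$, there is a randomized $O_p(\log n)$-approximation in the general model that runs in time $n^{O_p(\log n)}$.
\end{theorem}

Table~\ref{tab:results} compares the guarantees.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Model} & \textbf{Anand et al.} & \textbf{This paper} & \textbf{Time}\\
\midrule
General & $O(\log n)$, $p<1/4$ & $O(\log n)$, $p<1/2$ & Exponential\\
Decrease-only & $O(\log n)$, $p<1$ & $O(\log n)$, $p<1$ & Exponential\\
General & --- & $O(\log n)$, $p<1/5$ & $n^{O(\log n)}$\\
Decrease-only & $O(\log^4 n)$, $p\le0.1$ & $O(\log n)$, $p<1/5$ & $n^{O(\log n)}$\\
\bottomrule
\end{tabular}
\caption{Approximation factors in expectation, for constant $p$.}
\label{tab:results}
\end{table}

\noindent
\textbf{Paper Outline.} Section~\ref{sec:overview} explains the ideas. The whole proof of Theorem~\ref{thm:general} is in Sections~\ref{sec:prelim}, \ref{sec:radii} and~\ref{sec:general}, and the only result it quotes is Hoeffding's inequality. Theorem~\ref{thm:decrease} is proved along the way in Section~\ref{sec:decrease}, and Theorem~\ref{thm:efficient} in Section~\ref{sec:efficient}. Appendix~\ref{app:increase} notes that the increase-only theorem of~\cite{AGJLV} does not need tree repair either.

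\subsection{Related Work.}

Our proof keeps three ideas of Anand et al.~\cite{AGJLV}: minimize over objects that dominate most observed distances on every set of logarithmic size, control the corruptions on all such sets by a union bound, and pay for detours by counting how many pass over each edge of a path. What changes is the object being minimized, the shape of the sets, and the detour.

Several other ingredients are known. Reference sets of $\Theta(\log n)$ nearby points are used to estimate distances in~\cite{BDJW}, and in~\cite{FJV} with an additive error equal to the radius of the set. Both papers find these sets by querying true distances, whereas ours appear only in the analysis. Routing between points of a line through bipartite expanders is a standard tool for reliable and dependable spanners~\cite{BHO,HL}. Walking around a doubled MST is the classical heuristic for the metric traveling salesman problem~\cite{RSL}, and the optimization in Section~\ref{sec:decrease} is the minimum-span channel assignment problem~\cite{McD}. Finally, the idea of hitting broken cycles in Section~\ref{sec:efficient} comes from the literature on metric repair; see~\cite{FGRSV}.

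\section{Technical Overview.}\label{sec:overview}

\subsection{Layouts and Detours (Sections~\ref{sec:layout} and~\ref{sec:general}).}

\paragraph{Layouts in place of trees.}
The algorithm of~\cite{AGJLV} searches over trees whose edges carry their \emph{observed} lengths. The true optimum can look very bad under these lengths, which is why it has to be repaired. We search instead over placements of the points on the real line, with freely chosen coordinates. Unrolling the true MST gives a placement of width at most $2\MST(X)$ that dominates every uncorrupted distance, whatever the adversary does. This removes the tree-repair lemma, the comparison with the repaired tree, and the conditional expectations that connect them~\cite[Lemmas~3.2 and~5.5]{AGJLV}.

\paragraph{Three edges in place of two.}
Call a pair \emph{good} if it is uncorrupted and dominated by the chosen placement. Roughly a $1-2p$ fraction of the pairs, at least, are good. To bound $d(u,v)$, Anand et al.\ look for a common good neighbor of $u$ and $v$. Their count needs more than half of the pairs to be good, that is, $p<1/4$. We look for a good pair \emph{between} the first few good neighbors of $u$ and those of $v$. For this, any constant density of good pairs between large sets is enough. The error splits into one radius for $u$ and one for $v$, so it remains only to add up the radii. There is no need to classify the edges of the output, or to extract matchings from those that charge a given edge.

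\subsection{Preliminaries.}\label{sec:prelim}

Let $n\ge2$; distinct points may be at distance zero. We identify a graph on $X$ with its set of pairs. Write $S$ for the random set of corrupted pairs and $\dhat$ for the observed distances, so that $\dhat=d$ outside $S$. The true cost of a tree $T$ is $c(T)$, and $\Delta\le\MST(X)$ is the true diameter. The algorithms are given $p$; any upper bound on $p$ within the stated range works equally well.

\begin{definition}[Layout]
A \emph{layout} is a map $f\colon X\to\R$, and its \emph{width} is $W(f)=\max f-\min f$. The Hamiltonian path $P(f)$ visits the points in nondecreasing order of $f$, with ties broken by a fixed rule. The set of pairs \emph{contracted} by $f$ is
\[
C(f)=\bigl\{\{u,v\}: |f(u)-f(v)|<\dhat(u,v)\bigr\}.
\]
\end{definition}

Walk around a true MST, traversing each edge twice, and let $f^*(v)$ be the true distance traveled when $v$ is first reached. By the triangle inequality,
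\begin{equation}\label{eq:star}
W(f^*)\le2\MST(X)\qquad\text{and}\qquad d(u,v)\le|f^*(u)-f^*(v)|\quad\text{for all }u,v\in X.
\end{equation}

Each theorem will choose a constant $\eps\in(0,1)$ depending on $p$. Set
\[
k=\lceil 2\eps^{-2}\ln n\rceil\qquad\text{and}\qquad m=k+\lceil 2k/\eps\rceil=O(\eps^{-3}\log n).
\]

\begin{definition}[Sparse and dense graphs]
A \emph{block} consists of two disjoint sets $A,B\subseteq X$, each of size at least $k$. The \emph{density} of a graph in this block is the fraction of the $|A||B|$ pairs between $A$ and $B$ that it contains. A graph is \emph{sparse} if its density in every block is at most $p+\eps$, and \emph{dense} if its density in every block is at least $\eps$.
\end{definition}

If $n<2k$, both conditions are vacuous, and all the proofs below remain valid.

\begin{lemma}\label{lem:sparse}
The corrupted set $S$ is sparse with probability at least $1-n^{-2k}$.
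\end{lemma}

\begin{proof}
The density in a block is the average of the densities in its sub-blocks with $|A|=|B|=k$, so it suffices to consider those. There are at most $n^{2k}$ of them. By Hoeffding's inequality~\cite{Hoe}, the density of $S$ in any one of them exceeds $p+\eps$ with probability at most $e^{-2\eps^2k^2}\le n^{-4k}$.
\end{proof}

Every spanning tree costs at most $n\Delta$, so the outcomes in which $S$ is not sparse add at most $n^{1-2k}\Delta\le\MST(X)$ to the expected cost. Hence, in proving Theorems~\ref{thm:general}--\ref{thm:efficient}, \emph{we may fix a sparse $S$ and an arbitrary choice of the adversary.}

\section{The Layout Lemma and the Decrease-Only Algorithm.}\label{sec:layout}

\subsection{Radii and the Layout Lemma.}\label{sec:radii}

Fix a layout $f$ and a dense graph $G$. Let $v_1,\dots,v_n$ be the points in the order of $P(f)$. Put $f_i=f(v_i)$, and add one more coordinate $f_{n+1}=f_n+\Delta$.

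\begin{definition}[Radius]\label{def:radius}
If $v_i$ has at least $2k$ neighbors in $G$ among $v_{i+1},\dots,v_n$, let $N_i$ consist of the first $2k$ of them, and let $t(i)$ be the index of the last point of $N_i$. Otherwise, call $v_i$ \emph{deficient} and let $t(i)=n+1$. The \emph{radius} of $v_i$ is $\rho_i=f_{t(i)}-f_i$.
\end{definition}

\begin{lemma}[Total radius]\label{lem:radius}
For each $1\le j\le n$, fewer than $m$ indices $i$ satisfy $i\le j<t(i)$. Consequently, $\sum_i\rho_i\le m\,(W(f)+\Delta)$.
\end{lemma}

\begin{proof}
Suppose that $m$ points $v_i$ satisfy $i\le j<t(i)$. Let $A$ be the first $k$ of them and $B$ the other $m-k$. For each $v_i\in A$, the set $B$ lies in $\{v_{i+1},\dots,v_j\}$, where $v_i$ has fewer than $2k$ neighbors because $j<t(i)$. So the density of $G$ in the block $(A,B)$ is less than $2k/(m-k)\le\eps$, a contradiction. Splitting each radius into consecutive gaps now gives
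\[
\sum_{i=1}^n\rho_i=\sum_{j=1}^n(f_{j+1}-f_j)\cdot|\{i:i\le j<t(i)\}|\le m\,(f_{n+1}-f_1).\qedhere
\]
\end{proof}

\begin{lemma}[Layout Lemma]\label{lem:layout}
Suppose that $W(f)\le2\MST(X)$, and that $d(u,v)\le|f(u)-f(v)|$ for every pair $\{u,v\}$ of a dense graph $G$. Then $c(P(f))\le(12m+2)\MST(X)$.
\end{lemma}

\begin{proof}
We claim that for every $i<n$,
\begin{equation}\label{eq:detour}
d(v_i,v_{i+1})\le(f_{i+1}-f_i)+2\rho_i+2\rho_{i+1}.
\end{equation}
This is clear if either point is deficient, since its radius is then at least $\Delta$. Otherwise, as $|N_i|=|N_{i+1}|=2k$, we can choose disjoint $k$-element sets $A\subseteq N_i$ and $B\subseteq N_{i+1}$. Since $G$ is dense, it contains a pair $\{a,b\}$ with $a\in A$ and $b\in B$. All three steps of the walk $v_i,a,b,v_{i+1}$ belong to $G$, so
\[
d(v_i,a)\le\rho_i,\qquad d(a,b)\le|f(a)-f(b)|\le\rho_i+(f_{i+1}-f_i)+\rho_{i+1},\qquad d(b,v_{i+1})\le\rho_{i+1}.
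\]
Adding these proves~\eqref{eq:detour}. Summing over $i$ and applying Lemma~\ref{lem:radius},
\[
c(P(f))\le W(f)+4m\,(W(f)+\Delta)\le(12m+2)\MST(X).\qedhere
\]
\end{proof}

\subsection{Spanning Trees under Decrease-Only Corruptions.}\label{sec:decrease}

When distances can only decrease, the layout can be required to dominate all of them.

\begin{quote}
\emph{Find a layout $f$ of minimum width that contracts no pair, and return $P(f)$.}
\end{quote}

Section~\ref{sec:algorithm} shows how to find such a layout by a finite search.

\begin{proof}[Proof of Theorem~\ref{thm:decrease}]
Take $\eps=(1-p)/2$. Since $\dhat\le d$, the layout $f^*$ contracts no pair by~\eqref{eq:star}, and so $W(f)\le2\MST(X)$. The graph $G$ of uncorrupted pairs has density at least $1-(p+\eps)=\eps$ in every block, and its pairs satisfy $d(u,v)=\dhat(u,v)\le|f(u)-f(v)|$. Now apply Lemma~\ref{lem:layout}.
\end{proof}

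\section{Spanning Trees under General Corruptions.}\label{sec:general}

\subsection{The Algorithm.}\label{sec:algorithm}

Let $p<1/2$ and take $\eps=(1-2p)/3$. Observed distances may now be too large, so we allow the layout to contract some of them.

\begin{quote}
\emph{Find a layout $f$ of minimum width such that $C(f)$ is sparse, and return $P(f)$.}
\end{quote}

The minimum is attained, and can be found in $2^{O(n^2)}$ steps. For each ordering $u_1,\dots,u_n$ of $X$ and each sparse graph $H$ (the empty graph is one), place the points greedily. That is, set $g(u_1)=0$, and let $g(u_j)$ be the maximum of $g(u_{j-1})$ and the values $g(u_i)+\dhat(u_i,u_j)$ with $i<j$ and $\{u_i,u_j\}\notin H$. Then $C(g)\subseteq H$, so $g$ is feasible. If $f$ is any feasible layout, the ordering $P(f)$ and the graph $H=C(f)$ give $g(u_j)\le f(u_j)-f(u_1)$ by induction. Thus the narrowest greedy layout is optimal. For Section~\ref{sec:decrease}, use only $H=\emptyset$.

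\subsection{The Analysis.}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By~\eqref{eq:star} we have $C(f^*)\subseteq S$. Hence $f^*$ is feasible, and $W(f)\le2\MST(X)$. Let $G$ consist of the pairs outside $S\cup C(f)$. Both $S$ and $C(f)$ are sparse, so $G$ has density at least $1-2(p+\eps)=\eps$ in every block. Every pair of $G$ satisfies $d(u,v)=\dhat(u,v)\le|f(u)-f(v)|$. Lemma~\ref{lem:layout} therefore gives
\[
c(P(f))\le(12m+2)\MST(X)=O\!\left(\frac{\log n}{(1-2p)^3}\right)\MST(X).
\]
This holds whenever $S$ is sparse. By Lemma~\ref{lem:sparse} and the paragraph after it, the bound holds with probability at least $1-n^{-2k}$, and the expected cost is at most $(12m+3)\MST(X)$.
\end{proof}

\section{Spanning Trees in Quasi-Polynomial Time.}\label{sec:efficient}

The proof of the main theorem is complete, and we turn to Theorem~\ref{thm:efficient}. Let $p<1/5$ be rational and take $\eps=(1-5p)/6$. We may assume $\dhat\ge0$, since raising negative entries to zero changes only corrupted pairs. Running times suppress a polynomial in the bit length of the input.

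\subsection{Broken Cycles and the Algorithm.}

\begin{definition}[Broken cycle]
A cycle on four distinct points is \emph{broken} if, under $\dhat$, one of its edges is longer than the other three together.
\end{definition}

The algorithm discards enough pairs to destroy all broken cycles, and then samples a cheap tree with small expected degrees. If either step is infeasible, it returns an arbitrary spanning tree.

\begin{enumerate}
\item Find $x\in[0,1]^{\binom X2}$ whose sum over each broken cycle is at least $1$, and whose sum over the pairs between any two disjoint $k$-element sets is at most $(p+\eps)k^2$. Let $H=\{e:x_e\ge1/4\}$.
\item Form a multigraph on $X$ with a \emph{priced} edge of price $\dhat(e)$ for each pair $e\notin H$, and a \emph{free} edge of price $0$ for every pair. Find a distribution over its spanning trees of minimum expected price, subject to two conditions: the expected number of free edges is at most $m$, and each point has expected degree at most $D=2+m/(2k)$. Return a tree $T$ drawn from this distribution.
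\end{enumerate}

Step~1 is a linear program with $n^{O(k)}$ constraints. Step~2 minimizes a linear function over the spanning tree polytope with $n+1$ additional linear constraints. By the equivalence of optimization and separation and the algorithmic Carath\'eodory theorem~\cite[Chapter~6]{GLS}, one can solve such a program, and write its solution as a convex combination of spanning trees, in polynomial time.

\subsection{The Analysis.}

Every broken cycle contains a corrupted pair, so the indicator vector of $S$ is feasible in Step~1. The graph $H$ meets every broken cycle, and its density in every block is at most $4(p+\eps)$. The graph $G$ of pairs outside $S\cup H$ is therefore dense, because $1-5(p+\eps)=\eps$.

Apply Definition~\ref{def:radius} to this $G$ and the layout $f^*$. Lemma~\ref{lem:radius} gives $\sum_i\rho_i\le3m\MST(X)$. Also, if $v_i$ is not deficient, then by~\eqref{eq:star},
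\begin{equation}\label{eq:near}
\dhat(v_i,a)=d(v_i,a)\le\rho_i\qquad\text{for all }a\in N_i.
\end{equation}

\begin{lemma}[Surviving pairs]\label{lem:survive}
If $i<j$ and $\{v_i,v_j\}\notin H$, then $d(v_i,v_j)\le\dhat(v_i,v_j)+2\rho_i+2\rho_j$.
\end{lemma}

\begin{proof}
If either point is deficient, the right side is at least $\Delta$. Otherwise, choose $k$-element sets $A\subseteq N_i\setminus\{v_j\}$ and $B\subseteq N_j\setminus A$, and a pair $\{a,b\}\in G$ with $a\in A$ and $b\in B$. Since $b$ comes after $v_j$, the points $v_i,a,b,v_j$ are distinct. The cycle they form avoids $H$, so it is not broken. With~\eqref{eq:near}, this gives $d(a,b)=\dhat(a,b)\le\rho_i+\dhat(v_i,v_j)+\rho_j$. Finally, $d(v_i,v_j)\le\rho_i+d(a,b)+\rho_j$.
\end{proof}

\begin{lemma}[A feasible distribution]\label{lem:witness}
Step~2 has a feasible solution of expected price at most $\sum_i\rho_i$.
\end{lemma}

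\begin{proof}
Give each $v_i$ with $i<n$ a parent. A deficient point takes $v_{i+1}$, using a free edge. Any other point takes a uniformly random member of $N_i$, using a priced edge, whose price is at most $\rho_i$ by~\eqref{eq:near}. Parents come later in the order, so these edges form a spanning tree.

By Lemma~\ref{lem:radius} with $j=n$, fewer than $m$ points are deficient, which bounds the number of free edges. Next, $v_j\in N_i$ implies $i\le j-1<t(i)$, so the same lemma shows that $v_j$ lies in fewer than $m$ of the sets $N_i$. Each such set contributes $1/(2k)$ to the expected degree of $v_j$. The edge to its parent and a possible free edge from $v_{j-1}$ contribute at most $2$ more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
Bound the true length of each priced edge of $T$ by Lemma~\ref{lem:survive}, and that of each free edge by $\Delta$. By Lemma~\ref{lem:witness} and the constraints of Step~2,
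\[
\EE[c(T)]\le\sum_i\rho_i+2D\sum_i\rho_i+m\Delta\le(6D+4)\,m\MST(X).
\]
Since $D=O(1/\eps)$, the right side is $O(\eps^{-4}\log n)\MST(X)$.
\end{proof}

\appendix
\section{The Increase-Only Model without Tree Repair.}\label{app:increase}

Anand et al.\ also use tree repair for their increase-only result~\cite[Theorem~1.1]{AGJLV}. The proof below keeps their algorithm and their geometric series, but applies the series to single edges.

\begin{theorem}[Increase-only corruption]
In the increase-only model with $p<1$, a minimum spanning tree $T$ under $\dhat$ satisfies $\EE[c(T)]\le\frac{3}{1-p}\MST(X)$.
\end{theorem}

\begin{proof}
Let $w=\min(\dhat,\Delta)\ge d$. Since $w$ is a nondecreasing function of $\dhat$, the tree $T$ is also minimum under $w$. Hence $c(T)\le w(T')$ for every spanning tree $T'$.

Define $v_i$ and $f_i$ from $f^*$ as in Section~\ref{sec:radii}. For $i<n$, let $s(i)$ be the least index $s>i$ with $\{v_i,v_s\}\notin S$, or $n+1$ if there is none. Let $T'$ join each such $v_i$ to $v_{\min(s(i),n)}$, an edge of $w$-length at most $f_{s(i)}-f_i$. As $\Pr[s(i)>j]=p^{j-i}$ for $i\le j\le n$,
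\[
\EE[w(T')]\le\sum_{j=1}^n(f_{j+1}-f_j)\sum_{i\le j}p^{j-i}\le\frac{W(f^*)+\Delta}{1-p}\le\frac{3\MST(X)}{1-p}.\qedhere
\]
\end{proof}

\end{document}
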